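\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Star}[1]{\mathrm{St}(#1)}
\newcommand{\Link}[1]{\mathrm{Lk}(#1)}
\newcommand{\PS}{P\Sigma(A)}
\newcommand{\PO}{P\Sigma O(A)}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\rank}{\mathrm{rk}}

\begin{document}
\pagestyle{plain}

\title{The Higher Sigma Invariants of the Pure Symmetric Automorphisms of a Right-Angled Artin Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the homological BNSR-invariants of the pure symmetric automorphism group of a right-angled Artin group, for every defining graph, every degree and every character. Their complements are finite unions of rational sub-spheres. We reduce the characterization to a finite test in degree $\infty$, and in all degrees for a large class of characters. We then show that no finite test exists in general: in each finite degree $m\geq 25$, membership in the invariant is undecidable.
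\end{abstract}

\maketitle

\section{Introduction}

Bieri, Neumann and Strebel \cite{BNS} attached to each finitely generated group $G$ an open subset $\Sigma^1(G)$ of its character sphere $S(G)$. Bieri and Renz \cite{BR} extended it to a descending sequence of invariants $\Sigma^m(G;R)$, where $R$ is a coefficient ring and $\Sigma^1(G;\Z)=\Sigma^1(G)$. These BNSR-invariants determine which subgroups containing $[G,G]$ are of type $\FP_m$ over $R$. The whole sequence is known for few groups. The model result is that of Meier, Meinert and VanWyk \cite{MMV}: in a right-angled Artin group, membership in $\Sigma^m(G;R)$ is decided by the homology of finitely many finite complexes.

Let $A$ be the right-angled Artin group on a finite graph $\Gamma$, let $\PS$ be its pure symmetric automorphism group, and let $\PO=\PS/\mathrm{Inn}(A)$. Koban and Piggott \cite{KP} computed $\Sigma^1(\PS)$, extending the work of Orlandi-Korner \cite{OK} on free groups, and Day and Wade \cite{DW} computed $\Sigma^1(\PO)$. For free $A$, Zaremsky \cite{Za} found parts of the higher invariants, and Ershov and Zaremsky \cite{EZ} showed that each is dense or empty. The closest earlier work is by Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez P\'erez \cite{AEM}. They prove that $\Sigma^m(\PO;\Z)$ is dense or empty for every $\Gamma$, by deciding membership for the integral characters that kill no non-trivial stabilizer in the McCullough--Miller complex.

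Here we treat all characters of both groups. The result is Theorem~\ref{A}, recorded in \S~\ref{main}. It says that $[\chi]\in\Sigma^m(G;R)$ if and only if the cells of the McCullough--Miller complex whose stabilizers are not killed by $\chi$ form an $(m-1)$-acyclic subcomplex. It follows that the complement of every invariant is a finite union of rational sub-spheres, as Koban and Piggott found for $m=1$. The subcomplex is infinite in general, but we reduce the test to finite complexes when $m=\infty$, and for every $m$ when $\chi$ satisfies a subset-sum condition. The latter case contains the criterion of \cite{AEM} and the homological theorem of \cite{MMV}.

One would like a finite test, in the manner of \cite{KP} and \cite{MMV}, for all characters and all degrees. Our second theorem shows that there is none.

\setcounter{mainthm}{1}
\begin{mainthm}\label{B}
Let $R$ be $\Z$ or a field of characteristic other than $2$, and fix an integer $m\geq 25$. No algorithm decides, given $\Gamma$ and a non-zero character $\chi:\PS\to\Z$, whether $[\chi]\in\Sigma^m(\PS;R)$, or equivalently whether $\ker\chi$ is of type $\FP_m$ over $R$. The same holds for $\PO$.
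\end{mainthm}

Thus the finite list of sub-spheres given by Theorem~\ref{A} cannot be computed from $\Gamma$. Undecidability of $\Sigma^1$ was known for arbitrary finite presentations \cite{CDKV}. The homotopical invariants $\Sigma^m(G)$, $m\geq2$, are undecidable already for right-angled Artin groups, because they detect simple connectivity. The homological invariants of right-angled Artin groups are computable, so Theorem~\ref{B} separates those groups from their pure symmetric automorphism groups.

We do not settle the following. Its second part is all that is missing for a homotopical version of Theorem~\ref{A}(1); see Remark~\ref{homotopical}.

\begin{ques}
Is $\Sigma^m(\PS;\Z)$ computable for $2\leq m\leq 24$? Does $[\chi]\in\Sigma^2(G)$ force the subcomplex in Theorem~\ref{A}(1) to be simply connected?
\end{ques}

In \S~\ref{BNSR} we collect facts about the invariants, and in \S~\ref{psa} we describe the groups and the complex on which they act. Theorem~\ref{A} is proved in \S~\ref{main}, and Theorem~\ref{B} in \S~\ref{undec}.

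\section{The BNSR-invariants}\label{BNSR}

Throughout, $R$ is $\Z$ or a field, and homology has coefficients in $R$. A chain complex is \emph{$k$-acyclic} if its homology vanishes in degrees at most $k$. For a space or a poset we use reduced homology, with $\widetilde H_{-1}(\emptyset)=R$.

Let $G$ be a group of type $\FP_\infty$. A \emph{character} is a homomorphism $\chi:G\to\mathbb{R}$, and $S(G)$ is the sphere of non-zero characters modulo positive scalars. The set $\Sigma^m(G;R)$ consists of those $[\chi]$ for which the trivial module $R$ is of type $\FP_m$ over the monoid ring of $\{g \mid \chi(g)\geq0\}$, and $\Sigma^\infty(G;R)=\bigcap_m\Sigma^m(G;R)$.

The \emph{Novikov ring} $\Lambda$ of $\chi$ consists of the formal sums $\sum r_g g$, with $r_g\in R$, having only finitely many non-zero terms with $\chi(g)\leq t$ for each $t\in\mathbb{R}$. If $\chi(g)\neq0$, a geometric series shows that $g-1$ is a unit of $\Lambda$. We use two standard facts; see \cite{Fi} for general coefficients.

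\begin{description}
\item[Fact A] (Bieri--Renz \cite{BR}) For $m<\infty$, the set $\Sigma^m(G;R)$ is open. If $\chi$ is integer-valued, then $\ker\chi$ is of type $\FP_m$ over $R$ if and only if $[\chi]$ and $[-\chi]$ both lie in $\Sigma^m(G;R)$.
\item[Fact B] (Sikorav \cite{Si}; see also \cite{Bi2}) We have $[\chi]\in\Sigma^m(G;R)$ if and only if $\Tor_i^{RG}(\Lambda,R)=0$ for all $i\leq m$.
\end{description}

Sign conventions for Fact B vary. This will not matter, since each of our groups has an automorphism negating all characters.

\begin{lem}\label{coh}
We have $[\chi]\in\Sigma^m(G;R)$ if and only if $H^i(G;M)=0$ for all $i\leq m$ and all left $\Lambda$-modules $M$.
\end{lem}

\begin{proof}
Let $F$ be a free $RG$-resolution of $R$. Then $\Lambda\otimes_{RG}F$ is a complex of free $\Lambda$-modules. If it is $(i-1)$-acyclic, it splits in degrees below $i$, and so $H^i(G;M)=\mathrm{Hom}_\Lambda(\Tor_i^{RG}(\Lambda,R),M)$. Apply Fact B and induction on $i$.
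\end{proof}

\begin{lem}\label{tor}
Let $H\leq G$ be finitely generated and abelian. Then $\Tor_i^{RG}(\Lambda,R[G/H])=0$ for $i>0$. If $\chi(H)\neq0$, this also holds for $i=0$.
\end{lem}

\begin{proof}
The group in question is $\Tor_i^{RH}(\Lambda,R)$. If $h\in H$ and $\chi(h)\neq0$, then $h-1$ acts on it both invertibly and as zero. Suppose instead that $\chi(H)=0$. As a right $RH$-module, $\Lambda$ is the directed union of the products $\prod_{gH\in\mathcal{S}}R[gH]$, where $\mathcal{S}$ runs over the sets of cosets with finitely many members below each level of $\chi$. Since $RH$ is Noetherian, these products are flat, and hence so is $\Lambda$.
\end{proof}

\section{Pure symmetric automorphisms and the McCullough--Miller complex}\label{psa}

Let $V\neq\emptyset$ be the vertex set of $\Gamma$. We write $\Link{a}$ for the set of neighbors of $a$, and $\Star{a}=\Link{a}\cup\{a\}$. The group $\PS$ consists of the automorphisms of $A$ taking each vertex to a conjugate of itself. For a component $K$ of $\Gamma\setminus\Star{a}$, the \emph{partial conjugation} $\pi^a_K$ sends $v$ to $a^{-1}va$ for $v\in K$ and fixes the other vertices. We call $a$ its \emph{acting letter}.

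Partial conjugations generate $\PS$ \cite{La}, and those with the same acting letter commute. There is a presentation on these generators in which every relation says that a product of generators with one acting letter commutes with another such product \cite{To,KP}. Adding the relations $\prod_K\pi^a_K=1$ gives $\PO$.

In this section and the next, $G$ is either $\PS$ or $\PO$. Let $\Delta_a$ be the set of components of $\Gamma\setminus\Star{a}$, together with an extra element $\infty$ when $G=\PS$. For a character $\chi$ put $\chi_a(K)=\chi(\pi^a_K)$, and when $G=\PS$ put $\chi_a(\infty)=-\sum_K\chi(\pi^a_K)$. The presentation has three consequences.
\begin{itemize}
\item Characters correspond to arbitrary families of functions $\chi_a:\Delta_a\to\mathbb{R}$, each with sum zero.
\item Inverting every generator defines an automorphism of $G$. Hence each $\Sigma^m(G;R)$ is symmetric under $\chi\mapsto-\chi$.
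\item Killing all generators with a given acting letter, and fixing the others, defines an endomorphism of $G$.
\end{itemize}

\begin{defn}
A \emph{type} is a family $\tau=(\tau_a)_{a\in V}$, where $\tau_a$ is a partition of $\Delta_a$, with the following property. If $a,b$ are distinct and non-adjacent and $K\in\Delta_a\cap\Delta_b$, then either $\tau_a$ puts $K$ in the same block as the component containing $b$, or $\tau_b$ puts $K$ in the same block as the component containing $a$.

The types form a finite poset $\W$, in which $\sigma\leq\tau$ if each $\tau_a$ refines $\sigma_a$. The subgroup $H_\tau\leq G$ is generated by the products $\prod_{K\in P}\pi^a_K$, where $a\in V$ and $P$ is a block of $\tau_a$ not containing $\infty$.

The \emph{McCullough--Miller complex} $X$ is the realization of the poset of pairs $(\tau,gH_\tau)$, with $(\sigma,gH_\sigma)\leq(\tau,gH_\tau)$ whenever $\sigma\leq\tau$.
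\end{defn}

A $p$-simplex of $X$ is therefore a chain $\tau_0<\dots<\tau_p$ together with a coset $gH_{\tau_0}$. For free groups the complex is due to McCullough and Miller \cite{MM}, and \cite{EZ} uses a version of it for $\PS$.

\begin{thm}\label{contractible}
The complex $X$ is contractible, and each $H_\tau$ is free abelian of finite rank.
\end{thm}

\begin{proof}
For $\PO$ this is the theorem of Ardaiz Gal\'e and Mart\'inez P\'erez \cite[Theorems A and B]{AM}; see \cite[\S 2]{Ar} for the description by cosets.

For $G=\PS$, add an isolated vertex $\infty$ to $\Gamma$, and let $G^+$ and $X^+$ be the outer group and the complex of the new graph. Extending automorphisms so that they fix $\infty$ embeds $G$ in $G^+$. Indeed, an inner automorphism fixing $\infty$ is conjugation by a power of $\infty$, and it preserves $A$ only if it is trivial. The types for $G$ are the types for $G^+$ with a single block at the vertex $\infty$, and the two meanings of $H_\tau$ agree.

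Killing the generators with acting letter $\infty$ is a retraction $\rho:G^+\to G$. It maps $H_\tau$ onto $H_{\tau'}$, where $\tau'$ is obtained from $\tau$ by merging the blocks of $\tau_\infty$. So $(\tau,gH_\tau)\mapsto(\tau',\rho(g)H_{\tau'})$ is an order-preserving retraction of $X^+$ onto $X$.
\end{proof}

In particular, $G$ is of type $\FP_\infty$. We write $\rank(\tau)$ for the rank of $H_\tau$. It is the sum of the numbers $|\tau_a|-1$ over those $a$ with $\Delta_a\neq\emptyset$.

\section{The BNSR-invariants of $\PS$ and $\PO$}\label{main}

Fix a non-zero character $\chi$ of $G$.

\begin{defn}
A type $\tau$ is \emph{dead} if $\chi(H_\tau)=0$, that is, if $\chi_a$ sums to zero on each block of $\tau_a$ for every $a$. Otherwise it is \emph{living}. Let $X_\chi$ be the subcomplex of $X$ spanned by the vertices of living type. For a dead type $\sigma$, let $L_\sigma$ be the poset of living types greater than $\sigma$.
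\end{defn}

A type above a living type is living. Hence $C=C_*(X,X_\chi)$ is given by
$$C_p=\bigoplus_{\tau_0<\dots<\tau_p,\ \tau_0\text{ dead}}R[G/H_{\tau_0}].$$
Since $X$ is contractible, $X_\chi$ is $(m-1)$-acyclic if and only if $C$ is $m$-acyclic.

\subsection{Arbitrary characters}

The ``if'' half of the next result also follows from a theorem of Schmitt \cite[Theorem 3.2]{MMV}, which is the tool used in \cite{AEM}. The new point is the converse. For right-angled Artin groups, Novikov homology was computed by Sch\"utz \cite{Sc}.

\begin{prop}\label{exact}
We have $[\chi]\in\Sigma^m(G;R)$ if and only if $C$ is $m$-acyclic.
\end{prop}

\begin{proof}
Apply hyper-Tor to $0\to C_*(X_\chi)\to C_*(X)\to C\to0$. By Lemma~\ref{tor}, the first complex contributes nothing, and the terms of $C$ have no higher Tor against $\Lambda$. Since $X$ is contractible,
$$\Tor^{RG}_*(\Lambda,R)\cong\Tor^{RG}_*(\Lambda,C)\cong H_*(\Lambda\otimes_{RG}C).$$
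If $C$ is $m$-acyclic, the middle term vanishes in degrees at most $m$, and Fact B gives $[\chi]\in\Sigma^m(G;R)$.

For the converse let $N=\ker\chi$. Every dead $H_\tau$ lies in $N$, and every face of a simplex with coset $gH_{\tau_0}$ has coset $gH_{\tau_0}$ or $gH_{\tau_1}$. So the summands $R[N/H_{\tau_0}]$ form a subcomplex $C'$, and $C=RG\otimes_{RN}C'$. Thus $\Lambda\otimes_{RG}C=\Lambda\otimes_{RN}C'$. Discarding the terms of non-zero $\chi$-value shows that $RN$ is a direct summand of the right $RN$-module $\Lambda$. Hence $C'$ is a direct summand of $\Lambda\otimes_{RG}C$.

If $[\chi]\in\Sigma^m(G;R)$, it follows from Fact B that $C'$ is $m$-acyclic. So is $C$, being a direct sum of translates of $C'$.
\end{proof}

\begin{cor}\label{flats}
The complement of $\Sigma^m(G;R)$ is a finite union of sub-spheres, each defined by equations of the form $\sum_{K\in P}\chi_a(K)=0$ with $P\subseteq\Delta_a$.
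\end{cor}

\begin{proof}
These equations define a finite hyperplane arrangement, and $C$ depends only on which of them $\chi$ satisfies. So the complement is a union of strata, a stratum being a flat of the arrangement with its proper subflats removed. For finite $m$ the complement is closed by Fact A, so it contains the whole flat of each of these strata. Finally $\Sigma^\infty=\Sigma^d$ for $d=\dim X$, by Proposition~\ref{exact}.
\end{proof}

\begin{prop}\label{infty}
We have $[\chi]\in\Sigma^\infty(G;R)$ if and only if the poset $\W_{>\sigma}$ is acyclic for every dead type $\sigma$.
\end{prop}

\begin{proof}
Filter $C$ according to the least element $\tau_0$ of a chain, using a linear extension of the order on $\W$. There is one quotient for each dead $\sigma$, namely $R[G/H_\sigma]\otimes_R\widetilde C_{*-1}(\W_{>\sigma})$. If all are acyclic, then so is $C$.

Otherwise choose a dead $\sigma$ that is minimal subject to $\W_{>\sigma}$ not being acyclic. Let $\psi$ be a generic character vanishing on $H_\sigma$, so that the zero-sum subsets for $\psi_a$ are exactly the unions of blocks of $\sigma_a$. The dead types for $\psi$ are those below or equal to $\sigma$. Exactly one quotient in the filtration for $\psi$ then fails to be acyclic, so $[\psi]\notin\Sigma^\infty(G;R)$. Since $[\chi]$ is a limit of such classes, Corollary~\ref{flats} gives $[\chi]\notin\Sigma^\infty(G;R)$.
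\end{proof}

\subsection{Thin characters}

\begin{defn}
The character $\chi$ is \emph{thin} if no $\Delta_a$ can be partitioned into three non-empty sets on each of which $\chi_a$ sums to zero.
\end{defn}

\begin{prop}\label{thin}
Suppose $\chi$ is thin. Then $[\chi]\in\Sigma^m(G;R)$ if and only if $L_\sigma$ is $(m-\rank(\sigma)-1)$-acyclic for every dead type $\sigma$.
\end{prop}

\begin{proof}
If $\tau$ is dead, each $\tau_a$ has at most two blocks. Order $V$, and for each $a$ and each partition of $\Delta_a$ into two blocks fix a generator of the corresponding infinite cyclic subgroup. These choices give every dead $H_\tau$ a basis, whose subsets correspond to the types $\sigma\leq\tau$. The Koszul complex
$$K(\tau)=\bigoplus_{\sigma\leq\tau}RG\,e_\sigma,\qquad \deg e_\sigma=\rank(\sigma),$$
is a free resolution of $R[G/H_\tau]$. Its differential has coefficients $\pm(g-1)$ with $g\in G$. For dead $\tau\leq\tau'$, the inclusion $K(\tau)\subseteq K(\tau')$ covers the projection $R[G/H_\tau]\to R[G/H_{\tau'}]$.

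Replace each summand of $C$ by its resolution. We obtain a complex $F$ of free $RG$-modules, quasi-isomorphic to $C$, with
$$F=\bigoplus_{\sigma\text{ dead}}RG\,e_\sigma\otimes_RC_*(\W_{\geq\sigma},L_\sigma).$$
Its differential is the simplicial differential plus Koszul terms, which lower $\rank(\sigma)$. Since $\W_{\geq\sigma}$ is a cone, the condition on $L_\sigma$ says that $e_\sigma\otimes C_*(\W_{\geq\sigma},L_\sigma)$ is $m$-acyclic.

If this holds for all dead $\sigma$, filtering by rank shows that $F$ is $m$-acyclic. Conversely, if the free complex $F$ is $m$-acyclic, then so is $R\otimes_{RG}F$. The Koszul terms vanish there, so $R\otimes_{RG}F$ is the direct sum of the complexes $e_\sigma\otimes C_*(\W_{\geq\sigma},L_\sigma)$. Now apply Proposition~\ref{exact}.
\end{proof}

Together these results give our first theorem.

\setcounter{mainthm}{0}
\begin{mainthm}\label{A}
Let $\Gamma$ be any finite graph, let $G$ be $\PS$ or $\PO$, let $R$ be $\Z$ or a field, and let $\chi$ be a non-zero character of $G$.
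\begin{enumerate}
\item For every $m$, we have $[\chi]\in\Sigma^m(G;R)$ if and only if $X_\chi$ is $(m-1)$-acyclic.
\item The complement of $\Sigma^m(G;R)$ is a finite union of sub-spheres, each defined by equations $\sum_{K\in P}\chi_a(K)=0$.
\item We have $[\chi]\in\Sigma^\infty(G;R)$ if and only if the finite poset $\W_{>\sigma}$ is acyclic for every dead $\sigma$.
\item If $\chi$ is thin, then $[\chi]\in\Sigma^m(G;R)$ if and only if the finite poset $L_\sigma$ is $(m-\rank(\sigma)-1)$-acyclic for every dead $\sigma$.
\end{enumerate}
\end{mainthm}

\begin{rem}
If only the least type is dead, then $\chi$ is thin and (4) is the criterion of \cite{AEM}. If every $\Delta_a$ has at most two elements, then every character is thin, $\W$ is the face poset of a flag complex, and $G$ is the associated right-angled Artin group. In that case (4) is the homological theorem of \cite{MMV}.
\end{rem}

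\begin{rem}\label{homotopical}
If $X_\chi$ is $(m-1)$-connected, then $[\chi]$ lies in the homotopical invariant $\Sigma^m(G)$, by a theorem of Meinert \cite[Theorem 3.2]{MMV}. So (1) and the Hurewicz theorem decide membership in every $\Sigma^m(G)$ whenever $X_\chi$ is simply connected.
\end{rem}

\section{Undecidability}\label{undec}

We construct groups $\PO$ whose first possibly non-zero cohomology with Novikov coefficients is the solution set of a prescribed linear system. We then use such systems to encode a membership problem. Encoding group relations through the eigenspaces of involutions is in the spirit of Slofstra's work on linear system games \cite{Sl}.

\subsection{A family of groups}

Let $\Theta$ be a finite graph with at least two vertices, let $U$ be its right-angled Artin group, and let $o$ be a function from $[n]=\{1,\dots,n\}$ to the vertices of $\Theta$. For $j\in[n]$, add to $\Theta$ a vertex $k_j$ adjacent to every vertex except $o(j)$, and let $A_j$ be the right-angled Artin group of the result. Put
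$$B_j=A_j*\langle c_j\rangle,\qquad N=B_1\times\dots\times B_n,\qquad G=N\rtimes U.$$
Here $u_j$ denotes the copy in $A_j$ of $u\in U$, and $u_0$ denotes its copy in the acting factor. The action is defined by letting $u_0$ commute with every $A_j$ and setting
$$u_0c_ju_0^{-1}=u_j^{-1}c_ju_j .$$
The last relation says that $u_0u_j$ commutes with $c_j$. A character of $G$ may therefore take arbitrary values on $c_j$, $k_j$ and $u_0,\dots,u_n$, for $u$ a vertex of $\Theta$.

The next construction resembles the realization of right-angled Artin groups in \cite{DW}.

\begin{lem}\label{realize}
From $\Theta$ and $o$ one can construct a graph $\Gamma$ and an isomorphism $G\to\PO$.
\end{lem}

\begin{proof}
Start with $\Theta$ and $k_1,\dots,k_n$, joined as above. Add vertices $y_j,p_j,p_j'$ for $0\leq j\leq n$. Join both $p_j$ and $p'_j$ to $y_j$ and to all of $\Theta$, and for $j\geq1$ also to $k_j$ and $y_0$. Finally, add a complete graph $\Omega$ with one vertex $\omega_x$ for each existing vertex $x$ other than $y_0,\dots,y_n$, and join $\omega_x$ to $x$. This is $\Gamma$.

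The graph $\Gamma\setminus\Star{\omega_x}$ is connected. Indeed, the complete bipartite graph between $\Theta$ and the vertices $p_j,p_j'$ stays connected when one vertex is removed, and each $k_j$ and $y_j$ has two neighbors in it. For $v\notin\Omega$, the graph $\Gamma\setminus\Star{v}$ has one component meeting $\Omega$. Its other components are single vertices:
\begin{itemize}
\item $y_0,\dots,y_n$ if $v\in\Theta$;
\item $y_j$ if $v=k_j$;
\item $y_1,\dots,y_n$ if $v=y_0$;
\item none for any other $v$.
\end{itemize}
So $\PO$ is generated by the partial conjugations of these single vertices.

Identify $B_j$ with the subgroup of $A$ generated by $\Theta$, $k_j$ and $y_0$, where $c_j$ corresponds to $y_0$. Let $b\in B_j$ act on $A$ by $y_j\mapsto b^{-1}y_jb$, and let $u_0$ act by $y_0\mapsto u^{-1}y_0u$, all other vertices being fixed. These automorphisms satisfy the relations of $G$, so we have an epimorphism $G\to\PO$.

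The centralizer of a vertex is generated by its star. The stars of the vertices other than $y_0,\dots,y_n$ have empty intersection, so an element of the kernel acts as the identity on $A$. That element is trivial, because $U$ meets the centralizer of $y_0$ trivially and $B_j$ meets the centralizer of $y_j$ trivially.
\end{proof}

From now on $\chi$ is a character of $G$ with $\chi(c_j)=\chi(k_j)=1$ for all $j$, and $M$ is a left module over its Novikov ring. We call a subset of $[n]$ a \emph{position}, and consider vectors $q=(q_S)$ with one coordinate $q_S\in M$ for each position $S$. For a vertex $u$ of $\Theta$ define
\begin{equation}\label{op}
w_T(u)=u_0\prod_{j\in[n]\setminus T}u_j,\qquad
(\hat uq)_S=\sum_{S\subseteq T\subseteq S\cup o^{-1}(u)}w_T(u)\,q_T .
\end{equation}
Let $Q$ be the group of vectors $q$ such that $q_S$ is fixed by $x_j$ whenever $j\in S$ and $x$ is adjacent to $o(j)$ in $\Theta$.

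\begin{lem}\label{fibre}
We have $H^i(N;M)=0$ for $i<n$. Moreover $H^n(N;M)\cong Q$, with $u_0$ acting as $\hat u$.
\end{lem}

\begin{proof}
First let $M'$ be any module for $B_1\rtimes U$ on which $c_1-1$ and $k_1-1$ are bijective. Then $H^0(B_1;M')=0$. Each class in $H^1(B_1;M')$ contains a unique derivation $f$ with $f(c_1)=0$, and $f$ may be chosen freely among the derivations of $A_1$.

Put $a=o(1)$. There is a unique $\xi\in M'$ with $f(k_1)=(k_1-1)\xi$. For each vertex $x\neq a$ of $\Theta$, the relation $[x_1,k_1]=1$ forces $f(x_1)=(x_1-1)\xi$. Write $f(a_1)=(a_1-1)\xi+\eta$. The remaining relations of $A_1$ say exactly that $\eta$ is fixed by $x_1$ for all $x$ adjacent to $a$. So $H^1(B_1;M')$ is the group of such pairs $(\xi,\eta)$.

The derivation $u_0\cdot f$ sends $c_1$ to $u_0f(u_1c_1u_1^{-1})=(1-c_1)u_0f(u_1)$. After renormalizing, it becomes
$$z\mapsto u_0\bigl(f(z)+(z-1)f(u_1)\bigr)\qquad(z\in A_1).$$
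Thus $u_0$ sends $(\xi,\eta)$ to $(u_0u_1\xi,\,u_0\eta)$ if $u\neq a$, and to $(u_0u_1\xi+u_0\eta,\,u_0\eta)$ if $u=a$. This proves the case $n=1$, with $q_\emptyset=\xi$ and $q_{\{1\}}=\eta$.

In general put $N'=B_2\times\dots\times B_n$ and use induction. The elements $c_1-1$ and $k_1-1$ are automorphisms of the $N'$-module $M$, so they are bijective on each $H^i(N';M)$. The Lyndon--Hochschild--Serre spectral sequence gives the vanishing statement, and also
$$H^n(N;M)=H^1(B_1;M'),\qquad M'=H^{n-1}(N';M).$$
The inductive description of $M'$ is natural in the $N'$-module $M$, so $B_1$ acts on it coordinatewise. Let $\xi$ supply the coordinates with $1\notin S$, and $\eta$ those with $1\in S$. The formula above then gives \eqref{op}.
\end{proof}

\begin{lem}\label{node}
Suppose $u$ is a vertex of $\Theta$ with $\chi(u_0)\neq0$ and $\chi(u_j)=0$ for all $j\in[n]$. Then $u_0-1$ is bijective on every $H^i(N;M)$. Consequently $H^i(G;M)=0$ for $i\leq n$, and $H^{n+1}(G;M)\cong H^1(U;Q)$.
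\end{lem}

\begin{proof}
For $0\leq r\leq n$ and $S\subseteq\{1,\dots,r\}$, put
$$E(r,S)=(B_{r+1}\times\dots\times B_n)\rtimes\Bigl\langle u_0\prod_{j\in S}u_j\Bigr\rangle .$$
We show by downward induction on $r$ that $H^*(E(r,S);M)=0$. For $r=n$ the group is generated by one element of non-zero $\chi$-value, so this is clear. For $S\subseteq\{1,\dots,r-1\}$, the group $E(r-1,S)$ is an HNN extension of $A_r\times E(r,S)$ whose stable letter $c_r$ centralizes $E(r,S\cup\{r\})$. The vertex and edge groups have zero cohomology by induction, and the Mayer--Vietoris sequence completes the step.

The first claim now follows from the Wang sequence of $E(0,\emptyset)=N\rtimes\langle u_0\rangle$. In particular $H^0(U;H^i(N;M))=0$ for all $i$. The rest follows from Lemma~\ref{fibre} and the spectral sequence of $G=N\rtimes U$.
\end{proof}

\subsection{Linear systems}

Let $n\geq24$. Take eight symbols $s_1,s_2,s_3,s_1',s_2',s_3',h,e$, which we call \emph{owners}. Give each owner $a$ three indices $a(1),a(2),a(3)\in[n]$, all $24$ being distinct. Set $o(a(i))=a$, and set $o(j)=e$ for the remaining $j$.

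\begin{defn}
A \emph{system} consists of finitely many variables, each with a position, and finitely many clauses. A \emph{clause} $(a;x_1,\dots,x_k)$ consists of an owner $a$ and $k\geq2$ variables with distinct positions.

A \emph{solution} in $M$ assigns an element of $M$ to each variable so that, for every clause, $\hat a$ fixes the vector having each $x_i$ in its position and zero elsewhere.
\end{defn}

From a system we build a graph $\Theta$, whose vertices are the owners together with \emph{nodes} and \emph{connectors}. Each connector has a position and is adjacent to exactly two nodes.
\begin{itemize}
\item Join each $s_i$ to each $s'_l$, and join every owner to a base node $*$.
\item For each variable $x$, add a node $\nu_x$, linked to $*$ through a connector with the position of $x$.
\item For each clause $(a;x_1,\dots,x_k)$, add a node $\mu$ adjacent to $a$. For each $i$, link $\nu_{x_i}$ to $\mu$ by a path that alternates between new connectors and new nodes. This path has $k-1$ connectors, one with the position of each $x_l$, $l\neq i$.
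\end{itemize}
Define $\chi:G\to\Z$ by $\chi(c_j)=\chi(k_j)=1$ and the following rules.
\begin{itemize}
\item For an owner $a$, put $\chi(a_0)=\dots=\chi(a_n)=0$.
\item For a node $\nu$, put $\chi(\nu_0)=1$ and $\chi(\nu_j)=0$ for $j\in[n]$.
\item For a connector $b$ with position $S$, put $\chi(b_0)=n-|S|$, $\chi(b_j)=1$ for $j\in S$, and $\chi(b_j)=-1$ for $j\in[n]\setminus S$.
\end{itemize}
For such a connector, $\chi(w_T(b))=|S\setminus T|+|T\setminus S|$. Since $o^{-1}(b)=\emptyset$, a vector fixed by $\hat b$ is therefore supported at the single position $S$.

\begin{prop}\label{system}
For every $\Lambda$-module $M$, we have $H^i(G;M)=0$ for $i\leq n$, and $H^{n+1}(G;M)$ embeds in the group of solutions of the system in $M$. The embedding is onto if both of the following act trivially on $M$: each $x_j$ with $x$ adjacent to $o(j)$, and each $w_S(b)$ with $b$ a connector of position $S$.
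\end{prop}

\begin{proof}
By Lemma~\ref{node} we must compute $H^1(U;Q)$, and $\hat\nu-1$ is bijective on $Q$ for every node $\nu$. Each class contains a unique derivation $f$ with $f(*)=0$. Write $f(\nu)=(\hat\nu-1)q^\nu$. For a vertex $u$ adjacent to $\nu$, the relation $[u,\nu]=1$ is equivalent to $f(u)=(\hat u-1)q^\nu$. In particular $f$ vanishes on the owners, so the relations between owners impose nothing further. Thus $H^1(U;Q)$ is the group of families $(q^\nu)$ in $Q$ such that $q^*=0$ and $\hat u$ fixes $q^\nu-q^{\nu'}$ whenever $u$ is adjacent to both $\nu$ and $\nu'$.

Given such a family, $q^{\nu_x}$ is supported at the position of $x$; assign its value there to $x$. Consider a clause $(a;x_1,\dots,x_k)$ with node $\mu$. Along the path from $\nu_{x_i}$ to $\mu$, the vector changes once at the position of each $x_l$ with $l\neq i$, and nowhere else. Hence $q^\mu=\sum_iq^{\nu_{x_i}}$, and the vectors at the intermediate nodes are partial sums. As $a$ is adjacent to $\mu$ and $*$, the vector $q^\mu$ is fixed by $\hat a$. So we obtain a solution, and it determines the family.

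Under the extra hypotheses, $Q$ contains every vector, and $\hat b$ fixes every vector supported at the position of $b$. The same formulas then turn any solution into a family.
\end{proof}

Let $S_0=\{a(1)\mid a\text{ an owner}\}$. Call a variable \emph{basic} if its position is $S_0$, and put $g_a=w_{S_0}(a)\in G$. Say that $M$ is \emph{signed} if $e_0,\dots,e_n$ act trivially and if, for each owner $a\neq e$ and each $j\in[n]$, the element $a_j$ acts as $-1$ when $o(j)=a$ and trivially otherwise. On a signed module, $g_a$ acts as $a_0$.

\begin{lem}\label{gadgets}
Let $x,x',x''$ be basic variables, not necessarily distinct, and let $a\neq e$ be an owner. Each of the equations
$$x=x'+x'',\qquad g_ax=x,\qquad g_ax=-x$$
can be encoded by clauses in new auxiliary variables, in the following sense. In any $M$, the clauses imply the equation, and they force each auxiliary variable to equal a basic variable up to sign. In a signed $M$, every solution of the equation extends to a solution of the clauses.
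\end{lem}

\begin{proof}
For an owner $a$ and $I\subseteq\{1,2,3\}$, consider the position
$$\bigl(S_0\setminus\{a(1)\}\bigr)\cup\{a(i)\mid i\in I\}.$$
A superscript $I$ indicates a variable with this position, and $w_I$ denotes the corresponding element $w_T(a)$. Thus $w_1=g_a$. By \eqref{op}, a vector supported on these positions is fixed by $\hat a$ if and only if $q_I=\sum_{J\supseteq I}w_Jq_J$ for all $I$. On a signed module, $w_I$ acts trivially if $a=e$, and as $(-1)^{|I|-1}g_a$ otherwise.

The clause $(a;x^1,y^2,z^3)$ says that $w_1x=x$, $w_2y=y$, $w_3z=z$ and $x+y+z=0$. The same holds with $y$ or $z$ omitted. So $(a;x^1,y^2)$ encodes $g_ax=x$. The three clauses $(e;x',y^2)$, $(e;x'',z^3)$ and $(e;x,y^2,z^3)$ encode $x=x'+x''$.

The clause $(a;x^1,y^{12},z^{13},t^{23})$ says that $w_{12}y=y$, $w_{13}z=z$, $w_{23}t=t$, and
$$w_1x+y+z=x,\qquad y+t=0,\qquad z+t=0,\qquad w_1x+y+z+t=0 .$$
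The four displayed equations are equivalent to $y=z=-t=x$ and $w_1x=-x$. On a signed module they imply the first three. So this clause encodes $g_ax=-x$.
\end{proof}

For basic variables $x,y$ and an owner $a\neq e$, an \emph{$a$-step from $x$ to $y$} is the following set of equations, in new basic variables $p,p'$:
$$x=p+p',\qquad p=y+p',\qquad g_ap=p,\qquad g_ap'=-p' .$$
When $R=\Z$ we also include $3p=0$, written as $p_2=p+p$, $p_3=p_2+p$, $p_3=p_3+p_3$. Under the hypothesis on $R$ in Theorem~\ref{B}, a step has three properties.
\begin{enumerate}
\item[(i)] It implies $y=g_ax=g_a^{-1}x$.
\item[(ii)] If $x=0$, then all its variables vanish. Indeed $p=p'$ and $2p=0$, so $p=0$.
\item[(iii)] Let $\Bbbk=R$ if $R$ is a field, and $\Bbbk=\mathbb{F}_3$ if $R=\Z$. If $M$ is a $\Bbbk$-vector space on which $g_a^2=1$, and $y=g_ax$, then $p=(x+y)/2$ and $p'=(x-y)/2$ solve the step.
\end{enumerate}

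\subsection{The membership problem}

Let $F$ and $F'$ be the free groups on $s_1,s_2,s_3$ and on $s_1',s_2',s_3'$. Let $Y$ be the quotient of $F\times F'$ in which all six generators have order two. The subgroup
$$\Phi=\langle s_1s_2,s_1s_3\rangle\times\langle s_1's_2',s_1's_3'\rangle$$
is a product of two free groups of rank two, and it embeds in $Y$. By a theorem of Mihailova \cite{Mi}, there is a finitely generated subgroup $\Pi=\langle\gamma_1,\dots,\gamma_r\rangle\leq\Phi$ for which no algorithm decides whether a given $\gamma\in\Phi$ lies in $\Pi$.

Given $\gamma\in\Phi$, we form a system as follows, using Lemma~\ref{gadgets} to convert equations into clauses.
\begin{itemize}
\item Begin with a basic variable $v$.
\item For each $i$, read a word for $\gamma_i$ from right to left, and add a chain of steps from $v$ back to $v$ through new basic variables. Use an $a$-step for each letter $a^{\pm1}$.
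\item In the same way, add a chain of steps for $\gamma$, from $v$ to a new basic variable $v'$.
\item Add a basic variable $d$, the equation $v'=v+d$, and an $h$-step from $d$ to $v$.
\end{itemize}
Let $G$ and $\chi$ be the group and character of this system.

\begin{prop}\label{reduction}
Let $R$ be $\Z$ or a field of characteristic other than $2$. Then $[\chi]\in\Sigma^{n+1}(G;R)$ if and only if $\gamma\in\Pi$.
\end{prop}

\begin{proof}
Since $s_i$ and $s_l'$ are adjacent in $\Theta$, the elements $g_{s_i}$ and $g_{s_l'}$ commute. So $a\mapsto g_a$ defines a homomorphism $F\times F'\to G$, through which $F\times F'$ acts on every $\Lambda$-module $M$.

Suppose $\gamma\in\Pi$, and take a solution in $M$. By (i), each $\gamma_i$ fixes $v$, and $v'=\gamma v=v$. Hence $d=0$, and so $v=g_hd=0$. By (ii) and Lemma~\ref{gadgets}, every variable is zero. Proposition~\ref{system} gives $H^i(G;M)=0$ for $i\leq n+1$, and Lemma~\ref{coh} gives $[\chi]\in\Sigma^{n+1}(G;R)$.

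Suppose $\gamma\notin\Pi$. Let $M_0=\Bbbk[Y/\Pi]$, and let $v\in M_0$ be the trivial coset. Then $v$ and $d=\gamma v-v$ are linearly independent, so some linear involution of $M_0$ exchanges them. Let $h$ act by this involution, let the $s_i$ and $s_i'$ act through $Y$, and let the other vertices of $\Theta$ act trivially. This defines an action of $U$, hence of $G$ through $G\to U$. Call it $\rho$.

Let $\varepsilon:G\to\{\pm1\}$ send $a_j$ to $-1$ when $o(j)=a\neq e$, and send all other generators to $1$. Let $g\in G$ act on the space of Laurent series $M=M_0((t))$ as
$$\varepsilon(g)\,t^{\chi(g)}\rho(g).$$
Then $M$ is a signed $\Lambda$-module satisfying the extra hypotheses of Proposition~\ref{system}, and each $g_a$ with $a\neq e$ acts as the involution $\rho(a_0)$. By (iii) and Lemma~\ref{gadgets}, the vectors $v$, $v'=\gamma v$ and $d$ extend to a non-zero solution. Hence $H^{n+1}(G;M)\neq0$, and $[\chi]\notin\Sigma^{n+1}(G;R)$.
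\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $n=m-1$. The graph $\Gamma$ of Lemma~\ref{realize} and the character $\chi$ of $\PO$ are computable from $\gamma$. Proposition~\ref{reduction} therefore shows that membership in $\Sigma^m(\PO;R)$ is undecidable. For both groups the invariants are symmetric, so by Fact A an integer-valued character lies in $\Sigma^m$ exactly when its kernel is of type $\FP_m$ over $R$.

Let $\tilde\chi$ be the pullback of $\chi$ to $\PS$. There is an exact sequence
$$1\to\mathrm{Inn}(A)\to\ker\tilde\chi\to\ker\chi\to1 .$$
The group $\mathrm{Inn}(A)$ is a right-angled Artin group, so it is of type $\FP_\infty$. In an extension with such a kernel, the middle group is of type $\FP_m$ over $R$ if and only if the quotient is \cite[Proposition 2.7]{Bi1}. This proves the statement for $\PS$.
\end{proof}

\end{document}
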